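\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\boldsymbol\alpha}
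\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bmu}{\boldsymbol\mu}

\begin{document}

\title{Jordan homomorphisms and twists of supermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $SL_2$ acts by Jordan automorphisms on the algebra $M_{1,1}(S)$ of $2\times2$ supermatrices. A twist is a homomorphism into $M_{1,1}(S)$ followed by one of these automorphisms. We prove that every Jordan homomorphism between associative algebras of characteristic $0$ is, modulo a hypercentral ideal, a homomorphic image of the product of a homomorphism, an antihomomorphism, and a twist. The ideal is zero unless a nonzero central element of square zero annihilates all double commutators. Neither the twist nor the ideal can be omitted. We also solve the infinitesimal problem with no exceptional ideal: we describe all Jordan derivations from an arbitrary algebra over a ring containing $1/6$ into an arbitrary bimodule.
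\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $R'$ be associative algebras over a field $F$ of characteristic $0$. A linear map $\varphi:R\to R'$ is a {\em Jordan homomorphism} if $\varphi(x^2)=\varphi(x)^2$ for all $x\in R$. It then preserves the operations $x\circ y=xy+yx$, $xyx$, and $xyz+zyx$, and it satisfies
\begin{equation}\label{double}
\varphi([[x,y],z])=[[\varphi(x),\varphi(y)],\varphi(z)].
\end{equation}

The basic question about these maps is how far they can be from homomorphisms and antihomomorphisms. No further ingredient is needed for Jordan automorphisms of division rings (Hua \cite{Hua}), for Jordan homomorphisms of matrix rings (Jacobson and Rickart \cite{JR}), or for Jordan homomorphisms onto prime rings (Herstein \cite{Her}). For maps onto semiprime rings the same holds on an essential ideal \cite{BM,B89}.

The question has recently been studied for much more general rings. Let $R'_\varphi$ be the subalgebra generated by $\varphi(R)$, and let $V_\varphi$ and $W_\varphi$ be its ideals generated, respectively, by the elements
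$$\{x,y\}=\varphi(xy)-\varphi(x)\varphi(y)\quad\mbox{and}\quad\langle x,y\rangle=\varphi(xy)-\varphi(y)\varphi(x).$$
Bre\v sar \cite{B} called $\varphi$ {\em splittable} if $V_\varphi\cap W_\varphi=\{0\}$, and proved that $\varphi$ then decomposes on the commutator ideal into a homomorphism and an antihomomorphism. Bre\v sar and Zelmanov \cite{BZ} obtained such a decomposition for surjective maps on unital algebras that equal their commutator ideals, and Cao Minh Nam \cite{Cao} removed surjectivity. It is also shown in \cite{BZ} that every Jordan homomorphism decomposes, modulo an annihilator, on the values of a certain T-ideal. See \cite{BZs} for a survey.

These results give conditions under which only the two obvious types occur. Other Jordan homomorphisms have been known since \cite{JR}, and our purpose is to determine what else occurs when no conditions are imposed. The answer involves the maps
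\begin{equation}\label{twist}
\sigma_g\begin{pmatrix}\alpha&\xi\\ \eta&\delta\end{pmatrix}=\begin{pmatrix}\alpha&p\xi+q\eta\\ r\xi+s\eta&\delta\end{pmatrix},\qquad g=\begin{pmatrix}p&q\\ r&s\end{pmatrix},\quad ps-qr=1,
\end{equation}
where $\xi,\eta$ are odd and the other letters are even elements of a supercommutative algebra. We call a homomorphism followed by $\sigma_g$ a {\em twist}. Our main result, Theorem \ref{main}, says that {\em every Jordan homomorphism is, modulo a hypercentral ideal, a homomorphic image of the product of a homomorphism, an antihomomorphism, and a twist}. Nothing is assumed about $R$, $R'$, or $\varphi$. The ideal is zero unless $R'_\varphi$ has a nonzero central element of square zero that annihilates all double commutators. Examples show that both the twist and the ideal are needed.

We do not determine this ideal in general, but we show that it is absent to first order: it is not needed when $V_\varphi^2=\{0\}$. The same argument describes all Jordan derivations, that is, linear maps $d$ into a bimodule with $d(x^2)=d(x)x+xd(x)$. A Jordan derivation of a $2$-torsion free semiprime ring into itself is a derivation \cite{Her2,Cu}, and a Jordan derivation into a bimodule is a derivation on an ideal generated by certain higher commutators \cite{B05}. Theorem \ref{jder} says that {\em every Jordan derivation of every algebra into every bimodule is, after enlarging the bimodule, the sum of a derivation and an image of the single map}
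\begin{equation}\label{shear}
\Delta\begin{pmatrix}\alpha&\xi\\ \eta&\delta\end{pmatrix}=\begin{pmatrix}0&0\\ \xi&0\end{pmatrix}.
\end{equation}

The maps \eqref{twist} and \eqref{shear} themselves are not new. The exceptional behavior of the Jordan superalgebra $M_{1,1}^{+}$ and its $SL_2$-symmetry are familiar from \cite{MZ,KS}, and $\Delta$ is a singular Jordan derivation in the sense of \cite{BS}. Our contribution is that they suffice for arbitrary algebras. The Peirce computations below follow the tradition of \cite{JR}; quivers are applied to one-sided Jordan modules in \cite{KS2}.

Section \ref{s2} gives the definitions and three examples, the last of which answers the question posed at the end of \cite{B}. Section \ref{s3} treats path algebras with at least two vertices. In Section \ref{s4}, we pass from these to arbitrary algebras by localizing at the eigenvalues of a generic element, and we prove the main theorem. Section \ref{s5} deals with Jordan derivations.

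\section{Twists and tame Jordan homomorphisms}\label{s2}

Let $S=S_0\oplus S_1$ be a unital supercommutative algebra. By $M_{1,1}(S)$ we denote the algebra of $2\times2$ matrices with diagonal entries in $S_0$ and off-diagonal entries in $S_1$, and by $E_{ij}$ the matrix units. We have
$$\begin{pmatrix}\alpha&\xi\\ \eta&\delta\end{pmatrix}^2=\begin{pmatrix}\alpha^2+\xi\eta&(\alpha+\delta)\xi\\ (\alpha+\delta)\eta&\delta^2-\xi\eta\end{pmatrix}
\quad\mbox{and}\quad (p\xi+q\eta)(r\xi+s\eta)=(ps-qr)\xi\eta.$$
Hence $\sigma_g$ is a Jordan automorphism of $M_{1,1}(S)$ for each $g\in SL_2(S_0)$.

\begin{definition}
A {\em twist} of an algebra $P$ is a map $\theta=\sigma_g\rho$, where $\rho:P\to M_{1,1}(S)$ is a homomorphism and $g\in SL_2(S_0)$.
\end{definition}

\begin{definition}\label{dtame}
A Jordan homomorphism $\varphi:R\to R'$ is {\em tame} if there exist a surjective homomorphism $\pi:P\to R$, a twist $\theta:P\to M_{1,1}(S)$, and a homomorphism $\chi$ such that
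$$\varphi(\pi(x))=\chi\bigl(x,x,\theta(x)\bigr)\quad\mbox{for all } x\in P.$$
Here $\chi$ maps the subalgebra of $P\times P^{\op}\times M_{1,1}(S)$ generated by the triples $(x,x,\theta(x))$ to $R'$.
\end{definition}

\begin{remark}\label{two}
The case $\theta=0$ covers the classical situation. For instance, a splittable $\varphi$ is tame with $P=R$ and $\theta=0$, because $R'_\varphi$ embeds in $R'_\varphi/V_\varphi\times R'_\varphi/W_\varphi$. In the other direction, $\theta=0$ forces $V_\varphi W_\varphi=\{0\}$.
\end{remark}

We next express tameness in universal terms. Let $A$ be a unital algebra. There is a universal unital homomorphism
\begin{equation}\label{rho}
\rho:A\to M_{1,1}(\cO(A)),\qquad \rho(a)=\begin{pmatrix}\alpha_a&\xi_a\\ \eta_a&\delta_a\end{pmatrix}.
\end{equation}
The supercommutative algebra $\cO(A)$ is generated by these entries, subject only to the relations saying that $\rho$ is a unital homomorphism. Over $S=\cO(A)[p,q,r,s]/(ps-qr-1)$ we obtain the {\em generic twist} $\theta=\sigma_g\rho$. Every unital twist of $A$ is a specialization of it.

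Let $U(A)$ be the unital special universal envelope of $A$. It is generated by elements $\iota(a)$, linear in $a\in A$, with the relations $\iota(1)=1$ and $\iota(a^2)=\iota(a)^2$. Let $I(A)$ be the kernel of the homomorphism
$$U(A)\to A\times A^{\op}\times M_{1,1}(S),\qquad \iota(a)\mapsto(a,a,\theta(a)).$$
Thus $I(A)$ consists of the elements killed by all unital homomorphisms, antihomomorphisms, and twists of $A$. It follows that a unital homomorphism $A\to A'$ induces a homomorphism $U(A)\to U(A')$ sending $I(A)$ into $I(A')$.

Given $\varphi:R\to R'$, adjoin a new unity to both algebras and extend $\varphi$ by $\varphi(1)=1$. Choose an infinite set $X$ and a map from $X$ onto $R$, and extend it to a unital homomorphism $\pi$ on the free algebra $F\langle X\rangle$. Let $E_\varphi$ be the image of $I(F\langle X\rangle)$ under the homomorphism $\iota(a)\mapsto\varphi(\pi(a))$.

\begin{lemma}\label{univ}
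$E_\varphi$ is an ideal of $R'_\varphi$ contained in $V_\varphi\cap W_\varphi$, and the induced map $R\to R'_\varphi/E_\varphi$ is tame. Moreover, $\varphi$ is tame if and only if $E_\varphi=\{0\}$.
\end{lemma}

\begin{proof}
Modulo $V_\iota$, the map $\iota$ is a surjective homomorphism. Hence $V_\iota$ is the kernel of $U(A)\to A$, and likewise $W_\iota$ is the kernel of $U(A)\to A^{\op}$. This gives the first assertion. For the second, take for $P$ the polynomials without constant term, and for $\theta$ the restriction of the generic twist. Finally, let $\varphi$ be tame, with data as in Definition \ref{dtame}. Lift the map $X\to R$ to $P$. Each component of $x\mapsto(x,x,\theta(x))$ kills $I(F\langle X\rangle)$, and applying $\chi$ gives $E_\varphi=\{0\}$.
\end{proof}

The first two examples show what a general theorem must allow for.

\begin{example}\label{ex1}
Let $S$ be the Grassmann algebra on $\xi_1,\xi_2,\dots$, and let $\varphi=\sigma_g$ with $p=r=s=1$ and $q=0$. For $a_i=\xi_iE_{12}$ we have $a_ia_j=0$ and $\varphi(a_i)\varphi(a_j)=\xi_i\xi_j1$. Hence $\{a_1,a_2\}\langle a_3,a_4\rangle\ne0$. By Remark \ref{two}, $\varphi$ is not obtained from a homomorphism and an antihomomorphism alone. Every nonzero ideal of $M_{1,1}(S)$ contains a nonzero element $u\in S_1E_{12}$, and $[\varphi(E_{11}),u]=u$. So factoring out a hypercentral ideal, in the sense of Definition \ref{dhyp} below, does not help.
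\end{example}

\begin{example}\label{ex2}
Not every Jordan homomorphism is tame; the following is a variant of the Grassmann examples in \cite{B}. Let $V$ have basis $v_1,v_2,\dots$, and let $R=V\oplus\Lambda^2V$ with the exterior product, truncated in degree $3$. All squares in $R$ are zero. Hence the inclusion $\varphi$ of $R$ into the exterior algebra $\Lambda(R)$ of the vector space $R$ is a Jordan homomorphism.

Let $n\ge2$. For each partition of $\{1,\dots,2n\}$ into pairs, choose an ordering $(i_1,j_1),\dots,(i_n,j_n)$ and form the element
$$\{x_{i_1},x_{j_1}\}\langle x_{i_2},x_{j_2}\rangle\,\iota(x_{i_3}x_{j_3})\cdots\iota(x_{i_n}x_{j_n})\in U(F\langle X\rangle),$$
where the brackets refer to $\iota$. These $(2n-1)!!$ elements are killed by homomorphisms and antihomomorphisms. Their values under the generic twist lie in a space of dimension at most $4\cdot4^{2n}(n+3)^4$. For large $n$, a nontrivial linear combination of them therefore lies in $I(F\langle X\rangle)$. However, their values under $\varphi$ at $x_i=v_i$ are linearly independent, as the components in $\Lambda^n(R)$ show. Thus $E_\varphi\ne\{0\}$.
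\end{example}

At the end of \cite{B} it is asked whether every Jordan automorphism of a $2$-torsion free semiprime ring is the direct sum of a homomorphism and an antihomomorphism from the commutator ideal $K$ onto $K$. The answer is negative, even for reduced rings.

\begin{example}
Let $A=F\langle x,y\rangle$, and let $*$ be the involution fixing $x$ and $y$. Let $R\subseteq A\times A$ consist of the pairs whose components have the same image in $F[x,y]$. This is a reduced graded algebra, and $\varphi(a,b)=(a,b^*)$ is a Jordan automorphism of it. The part of $R$ of degree at most $1$ is spanned by $(1,1)$, $(x,x)$, and $(y,y)$. So the part of $K$ of degree $2$ is spanned by $k=([x,y],[x,y])$. But $\varphi(k)=([x,y],-[x,y])\notin K$.
\end{example}

\section{Jordan homomorphisms of path algebras}\label{s3}

Let $A=FQ$ be the path algebra of a finite quiver $Q$, with vertex idempotents $e_\lambda$. An arrow from $\lambda$ to $\mu$ lies in $A_{\lambda\mu}=e_\lambda Ae_\mu$. The algebra $U=U(A)$ is graded by the degrees in the individual arrows. We call an element {\em multilinear} if it has degree one in each arrow.

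\begin{proposition}\label{quiver}
Suppose that $Q$ has at least two vertices and that every vertex is incident with an arrow. Then $I(A)$ contains no nonzero multilinear element.
\end{proposition}

\begin{proof}
{\em Step 1: words.} The elements $\iota(e_\lambda)$ are orthogonal idempotents with sum $1$. We denote them by $e_\lambda$ too, and put $U_{\lambda\mu}=e_\lambda Ue_\mu$. Then $\iota(A_{\lambda\lambda})\subseteq U_{\lambda\lambda}$. For $a\in A_{\lambda\mu}$ with $\lambda\ne\mu$, the equality $a=e_\lambda ae_\mu+e_\mu ae_\lambda$ gives
$$\iota(a)=a^++a^-,\qquad a^+\in U_{\lambda\mu},\quad a^-\in U_{\mu\lambda}.$$
Let $m\in A_{\lambda\lambda}$, $m'\in A_{\mu\mu}$, and $\nu\notin\{\lambda,\mu\}$. Taking Peirce components in $\iota(x\circ y)=\iota(x)\circ\iota(y)$, we find
\begin{gather}
(mam')^+=\iota(m)a^+\iota(m'),\qquad (mam')^-=\iota(m')a^-\iota(m),\label{p1}\\
(ab)^+=a^+b^+,\qquad (ab)^-=b^-a^-\qquad(b\in A_{\mu\nu}),\label{p2}\\
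\iota(ab)=a^+b^++b^-a^-\qquad(b\in A_{\mu\lambda}),\label{p3}\\
a^+b^-=0\quad(b\in A_{\nu\mu}),\qquad a^-b^+=0\quad(b\in A_{\lambda\nu}).\label{p4}
\end{gather}

If all arrows are loops, the multilinear part of $U$ is zero, since loops occur at two different vertices. Assume that some arrow is not a loop. By \eqref{p1}--\eqref{p3} and induction on length, the image of any path is a sum of products of elements $x^\pm$, with $x$ an arrow that is not a loop, and elements $\iota(m)$, with $m$ a product of loops. Next to a factor $x^\pm$, the latter split into single loops by \eqref{p1}. So the multilinear part of $U$ is spanned by {\em words}: products in which each loop $y$ occurs once, as $\iota(y)$, and each other arrow $x$ occurs once, as $x^+$ or $x^-$. We consider only words in which the Peirce indices of neighboring factors match.

The homomorphism $U\to A$ sends the words having only plus signs to distinct paths, and it kills all other words. The homomorphism $U\to A^{\op}$ does the same for the words having only minus signs. A multilinear element of $I(A)$ is thus a linear combination of {\em mixed} words, that is, words containing both signs.

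{\em Step 2: reduction to two vertices.} For $a,a'\in A_{\lambda\mu}$ with $\lambda\ne\mu$, put
$$c(a,a')=\iota(a)\iota(a')=a^+a'^-+a^-a'^+.$$
Since $aa'=a'a=0$, the elements $\iota(a)$ and $\iota(a')$ anticommute, and $c(a,a')=\frac12[\iota(a),\iota(a')]$ is central by \eqref{double}.

Consider a change of sign in a mixed word, and absorb the intervening loops by \eqref{p1}. By \eqref{p4}, either the word is zero or this part of it equals $e_\lambda c(a,a')$ or $e_\mu c(a,a')$. The central element $c(a,a')$ annihilates $e_\nu$ for $\nu\notin\{\lambda,\mu\}$. Since every vertex occurs in every word, all mixed words vanish if there is a third vertex.

We may therefore assume that the vertices are $1$ and $2$. From now on $a,a',a_i\in A_{12}$ and $b,b'\in A_{21}$. There are four kinds of {\em letters}: $a^+,b^-\in U_{12}$ and $a^-,b^+\in U_{21}$. Interchanging the vertices interchanges the roles of $a$ and $b$.

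{\em Step 3: three rules.} We claim the following.
\begin{enumerate}
\item[(i)] $c(a_1,a_2)a_3^+$ and $c(a_1,a_2)a_3^-$ are alternating in $a_1,a_2,a_3$.
\item[(ii)] If $m\in A_{11}$, then $\iota(m)c(a,a')=e_1c(ma,a')$ and $c(ma,a')=c(a,ma')$. If $m\in A_{22}$, then $\iota(m)c(a,a')=e_2c(am,a')$ and $c(am,a')=c(a,a'm)$.
\item[(iii)] If $u,u'$ are letters in $U_{12}$ and $v$ is a letter in $U_{21}$, or vice versa, then $c(a_1,a_2)(uvu'+u'vu)=0$.
\end{enumerate}
The elements in (i) are the Peirce components of the alternating product $\iota(a_1)\iota(a_2)\iota(a_3)$. Rule (ii) follows from \eqref{p1} and the centrality of $c(a,a')$.

In (iii), if all three letters come from $A_{12}$, or all from $A_{21}$, then $uvu'+u'vu=0$ by (i) and its analog. Suppose next that $u$ and $v$ come from the same one of these spaces and $u'$ from the other. Then $uv$ and $-vu$ are the two corners of one central element $c(\cdot,\cdot)$, so again $uvu'+u'vu=0$. In the remaining case the three signs agree. Since
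$$\iota(aba)=a^+b^+a^++a^-b^-a^-\quad\mbox{and}\quad\iota(bab)=b^+a^+b^++b^-a^-b^-,$$
it suffices, by linearization, to show that $c=c(a_1,a_2)$ annihilates $\iota(aba)$ and $\iota(bab)$.

By (i) and centrality, $c\,\iota(a)\iota(b)\iota(a')$ is alternating in $a_1,a_2,a,a'$. Hence $c\,\iota(aba)=0$. Also, $c(aba,a_2)=\iota(a)c(a,a_2)\iota(b)=0$, which linearizes to $c(a_1ba,a_2)=-c(aba_1,a_2)$. Now (ii) shows that
$$c\,(\iota(ab)-\iota(ba))=e_1c(aba_1,a_2)-e_2c(a_1ba,a_2)=c(aba_1,a_2)$$
is central. By \eqref{p1}, its commutator with $b^\pm$ is $\mp2c\,(bab)^\pm$. Thus $c\,\iota(bab)=0$, and (iii) is proved.

{\em Step 4: counting.} Define the {\em type} of a mixed word to be its Peirce component together with the numbers of its letters of the four kinds. We claim that words of the same type agree up to sign.

Consider first a word with a change of sign between two arrows from $A_{12}$. By (ii), all loops can be absorbed into the first argument of the resulting central factor. Their order is immaterial, because
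$$c(mm'a,a')=c(m'a,ma')=c(a,m'ma')=c(m'ma,a')$$
for $m,m'\in A_{11}$, and similarly at the vertex $2$. The word thus becomes $c(m_1xm_2,x')e_\lambda w$, where $m_i$ is a fixed product of all loops at $i$, and $w$ is a product of the remaining letters. By (ii) this expression is skew-symmetric in $x,x'$, and then by (i) it is alternating in all arrows from $A_{12}$. By (iii), the letters of $w$ in odd positions can be permuted at the cost of a sign, and so can those in even positions. In particular, any two letters $b^+$ and $b'^-$ can be made adjacent. They then form a corner of $\pm c(b,b')$, so interchanging $b$ and $b'$ also changes only the sign.

This proves the claim for words with a change of sign between arrows from $A_{12}$, and by symmetry for words with one between arrows from $A_{21}$. If a type contains words of both sorts, then all four kinds of letters occur. We have just seen that a word of the first sort can then be rearranged into one of the second sort. The claim follows.

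Finally, let $S$ be the Grassmann algebra over $F[p,q,r,s]/(ps-qr-1)$ with one generator $\xi_x$ for each arrow $x$ that is not a loop. Define $\rho:A\to M_{1,1}(S)$ by sending $e_\lambda$ and each loop at $\lambda$ to $E_{\lambda\lambda}$, and each other arrow $x\in A_{\lambda\mu}$ to $\xi_xE_{\lambda\mu}$. Take a word in $U_{\lambda\mu}$ with $i,j,k,l$ letters of the kinds $a^+,b^-,a^-,b^+$, respectively. The twist $\sigma_g\rho$ sends it to
$$\pm\,p^iq^jr^ks^l\Bigl(\prod_x\xi_x\Bigr)E_{\lambda\mu}.$$
The sum $i+j+k+l$ is the same for all words, and $ps-qr-1$ divides no nonzero homogeneous polynomial. So words of distinct types have linearly independent images, and no nonzero combination of mixed words lies in $I(A)$.
\end{proof}

\section{The structure of Jordan homomorphisms}\label{s4}

For a unital algebra $A$ and $a\in A$, we consider two derivations of $U(A)$. One is $\ad_a=[\iota(a),\,\cdot\,]$. The other, $\partial_a$, is induced by the derivation $[a,\,\cdot\,]$ of $A$, so that $\partial_a\iota(x)=\iota([a,x])$. Checking on generators and using \eqref{double}, we get
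\begin{equation}\label{lie}
[\partial_a,\partial_b]=[\ad_a,\ad_b]=\partial_{[a,b]}\quad\mbox{and}\quad[\partial_a,\ad_b]=\ad_{[a,b]}.
\end{equation}

A free algebra has no nontrivial idempotents. We bring in Proposition \ref{quiver} by letting the eigenvalues of an extra variable $z$ serve as vertices.

\begin{lemma}\label{nil}
Let $A=F\langle x_1,\dots,x_n,z\rangle$ with $n\ge1$. Let $\cU$ be the part of $U(A)$ of degree one in each $x_i$, and let $\cI=\cU\cap I(A)$. Then $\ad_z$ and $\partial_z$ are nilpotent operators on $\cI$.
\end{lemma}

\begin{proof}
The construction of $U(A)$ commutes with extension of scalars, and $I(A)\subseteq I(A\otimes\overline F)$. We may thus assume that $F$ is algebraically closed.

The substitutions $x_i\mapsto zx_i$ and $x_i\mapsto x_iz$ induce commuting operators $l_i$ and $r_i$ on $\cU$. They make $\cU$ a module over the polynomial algebra $\Gamma=F[l_1,r_1,\dots,l_n,r_n]$, and $\cI$ is a submodule. Let $L$ and $L'$ be left and right multiplication by $\iota(z)$. These operators commute with $\Gamma$ and preserve $\cI$. For all $y,w\in A$ we have
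\begin{equation}\label{move}
\iota(w)\iota(y)=\iota(y\circ w)-\iota(y)\iota(w),\qquad \iota(y)^2\iota(w)=\iota(y)\iota(y\circ w)-\iota(ywy).
\end{equation}
By the first formula with $y=z$, the space $\cU$ is generated over $\Gamma[L]$ by the finitely many products $\iota(w_1)\cdots\iota(w_k)$ in $\cU$ in which the $w_j$ are nonempty monomials not involving $z$. If $w_1$ begins with $x_i$ and ends with $x_j$, the second formula says that $(L-l_i)(L-r_j)$ kills such a product. Together with the left-right symmetric argument, this gives
\begin{equation}\label{integral}
\prod_i(L-l_i)(L-r_i)=0=\prod_i(L'-l_i)(L'-r_i)\quad\mbox{on }\cU.
\end{equation}
In particular, $\cU$ and $\cI$ are finitely generated $\Gamma$-modules.

Let $\fm=(l_i-\lambda_i,\,r_i-\mu_i\mid 1\le i\le n)$ be a maximal ideal of $\Gamma$ such that the set $\Lambda$ of all $\lambda_i$ and $\mu_i$ has at least two elements. We claim that $\cI_{\fm}=0$. Let $Q$ be the quiver with vertex set $\Lambda$, an arrow $x_i$ from $\lambda_i$ to $\mu_i$ for each $i$, and a loop $z_\lambda$ at each vertex. Define a homomorphism
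$$\psi:A\to FQ,\qquad x_i\mapsto x_i,\quad z\mapsto\sum_{\lambda\in\Lambda}(\lambda e_\lambda+z_\lambda).$$
Take $u\in\cI$. Its image under $\psi$ lies in $I(FQ)$. So do the multihomogeneous components of this image, since $I(FQ)$ is invariant under rescaling of arrows. Linearize such a component by replacing each $z_\lambda$ with a sum of parallel loops. The multilinear part is zero by Proposition \ref{quiver}, and as the characteristic is $0$, so is the component itself. Hence $\psi$ kills $u$.

Put $y=\prod_{\lambda\in\Lambda}(z-\lambda)$ and fix $N\ge1$. Choose polynomials $\varepsilon_\lambda$ congruent to $1$ modulo $(z-\lambda)^N$ and to $0$ modulo $(z-\mu)^N$ for the other $\mu\in\Lambda$. There is a homomorphism $FQ\to A/(y^N)$ given by
$$e_\lambda\mapsto\varepsilon_\lambda(z),\qquad z_\lambda\mapsto(z-\lambda)\varepsilon_\lambda(z),\qquad x_i\mapsto\varepsilon_{\lambda_i}(z)x_i\varepsilon_{\mu_i}(z).$$
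Its composition with $\psi$ sends $z$ to $z$. Therefore $\gamma u$ lies in the kernel of $U(A)\to U(A/(y^N))$, where
$$\gamma=\prod_i\varepsilon_{\lambda_i}(l_i)\varepsilon_{\mu_i}(r_i)\notin\fm.$$
This kernel is the ideal generated by $\iota(Ay^NA)$. Its intersection with $\cU$ is spanned by products of images of monomials and one factor $\iota(wy^Nw')$, where $w,w'$ are monomials. If $ww'$ involves some $x_i$, the product lies in $\fm^N\cU$, because $y(l_j),y(r_j)\in\fm$ for all $j$. Otherwise, after commuting it past powers of $\iota(z)$, the factor $\iota(y)^N$ stands next to the image of a monomial involving some $x_i$. Repeated use of the second formula in \eqref{move}, or of its mirror image, then puts the product in $\fm^{N-1}\cU$.

Thus the image of $u$ in $\cU_{\fm}$ lies in $\fm^{N-1}\cU_{\fm}$ for every $N$. It is zero by Krull's intersection theorem, and the claim is proved.

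By the Nullstellensatz, all $l_i-l_1$ and $r_i-l_1$ act nilpotently on $\cI$. By \eqref{integral}, so do $L-l_1$ and $L'-l_1$. It remains to note that $\ad_z=L-L'$ and $\partial_z=\sum_i(l_i-r_i)$ on $\cU$.
\end{proof}

The next lemma uses Zelmanov's theorem \cite{Z}: a Lie algebra over a field of characteristic $0$ that satisfies an Engel identity $(\ad x)^k=0$ is nilpotent.

\begin{lemma}\label{hyper}
Let $A=F\langle X\rangle$. For each $u\in I(A)$ there is a $k$ such that $\ad_{a_1}\cdots\ad_{a_k}u=0$ for all $a_1,\dots,a_k\in A$.
\end{lemma}

\begin{proof}
Let $I_n\subseteq U(A)$ be spanned by the values of the multilinear elements of $I(F\langle x_1,\dots,x_n\rangle)$ under all substitutions $x_i\mapsto a_i\in A$. Multiplying by $\iota(x_{n+1})$ and substituting $1$ for $x_{n+1}$ shows that $I_n\subseteq I_{n+1}$. By linearization, $I(A)=\bigcup_nI_n$. Clearly $\partial_aI_n\subseteq I_n$ and $\ad_aI_n\subseteq I_{n+1}$. Substituting $a$ for $z$ in Lemma \ref{nil}, we obtain an $m=m(n)$ with
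$$\ad_a^mI_n=\partial_a^mI_n=\{0\}\quad\mbox{for all }a\in A.$$

Fix $n$ with $u\in I_n$. Let $M_j$ be the span of the elements $\ad_{a_1}\cdots\ad_{a_i}v$ with $0\le i\le j$ and $v\in I_n$. By \eqref{lie}, each $M_j$ is invariant under all $\partial_a$, and $\ad_{a_1}\cdots\ad_{a_m}v$ is symmetric in the $a_i$ modulo $M_{m-1}$. Linearizing $\ad_a^mv=0$ gives $M_m=M_{m-1}$. Hence $M=M_m$ is invariant under all $\ad_a$ and $\partial_a$, and $u\in M\subseteq I_{n+m}$.

Consider the operators $\partial_a^\pm=\frac12(\partial_a\pm\ad_a)$ on $M$. Since $\partial_a$ and $\ad_a$ commute, these operators are nilpotent, of index bounded independently of $a$. By \eqref{lie},
$$[\partial_a^\pm,\partial_b^\pm]=\partial^\pm_{[a,b]}\quad\mbox{and}\quad[\partial_a^+,\partial_b^-]=0.$$
So the $\partial_a^+$ form a Lie algebra whose semidirect product with the abelian Lie algebra $M$ satisfies an Engel identity. By Zelmanov's theorem, all sufficiently long products of operators $\partial_a^+$ vanish on $M$. The same holds for the $\partial_a^-$. As the two families commute and $\ad_a=\partial_a^+-\partial_a^-$, the lemma follows.
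\end{proof}

\begin{definition}\label{dhyp}
An ideal $E$ of $R'_\varphi$ is {\em hypercentral} if for each $u\in E$ there is a $k$ such that
$$[\varphi(x_1),[\varphi(x_2),\dots,[\varphi(x_k),u]\dots]]=0\quad\mbox{for all }x_1,\dots,x_k\in R.$$
\end{definition}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\varphi:R\to R'$ be a Jordan homomorphism between arbitrary associative algebras over a field of characteristic $0$, and let $B=R'_\varphi$.
\begin{enumerate}
\item[1.] There is a hypercentral ideal $E\subseteq V_\varphi\cap W_\varphi$ of $B$ such that the induced Jordan homomorphism $R\to B/E$ is tame.
\item[2.] If $B$ has no nonzero central element $c$ with $c^2=0$ and $c[[B,B],B]=\{0\}$, then $\varphi$ itself is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $E=E_\varphi$ and apply Lemmas \ref{univ} and \ref{hyper}.

2. Assuming $E\ne\{0\}$, we construct such an element $c$. Suppose first that $E$ is central. Then $u[x,y]=[ux,y]=0$ for $u\in E$ and $x,y\in B$, so $E$ annihilates the commutator ideal $K$ of $B$. Modulo $K$ we have $\{x,y\}=\langle x,y\rangle$ for $x,y\in R$. The Jacobson--Rickart identity $\{x,y\}\langle x,y\rangle=0$ \cite{JR} therefore shows that $V_\varphi$ is nil modulo $K$. Hence each $u\in E$ is nilpotent, and we take for $c$ the last nonzero power of a nonzero $u$.

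Suppose now that $E$ is not central, and put $J=\varphi(R)$. Since $E$ is hypercentral, it contains a noncentral element $y$ such that $d(a)=[y,a]$ is central for every $a\in J$. As $d(a^2)=2d(a)a$ is central as well,
\begin{equation}\label{da}
d(a)[a,x]=0\quad\mbox{for all }a\in J,\ x\in B.
\end{equation}
Linearizing \eqref{da}, we see that $d(a)[[a_1,a_2],a_3]$, where $a,a_i\in J$, is alternating in $a,a_1,a_2$ and skew-symmetric in $a,a_3$. It is thus alternating in all four arguments, and the Jacobi identity shows that it is zero. Choose $a\in J$ with $c=d(a)\ne0$. Then $c[[J,J],J]=\{0\}$, and $c^2=0$ by \eqref{da} with $x=y$.

We now work in $B$ modulo the annihilator of $c$. There $[J,J]$ is central, and $2[a,a_1][a,a_2]=[[a^2,a_1],a_2]=0$ for all $a,a_1,a_2\in J$. So $[a_1,a_2][a_3,a_4]$ is alternating on $J$. For a product $u=u_1\cdots u_k$ of elements of $J$, the element $[a_1,[a_2,u]]$ is the sum over $i\ne j$ of $[a_1,u_i][a_2,u_j]$ times the product of the remaining factors. The terms for $(i,j)$ and $(j,i)$ cancel. Hence $[J,B]$ is central, and by the Jacobi identity so is $[B,B]$. This means that $c[[B,B],B]=\{0\}$.
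\end{proof}

\begin{corollary}
A Jordan homomorphism $\varphi$ is tame if $B=R'_\varphi$ satisfies one of the following conditions:
\begin{enumerate}
\item[{\rm(a)}] the center of $B$ has no nonzero nilpotent elements;
\item[{\rm(b)}] the ideal generated by $[[B,B],B]$ has zero annihilator;
\item[{\rm(c)}] $B$ is generated by idempotents and has no nonzero central ideals.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (c) needs a comment. An idempotent $e$ satisfies $[x,e]=[[[x,e],e],e]$. So if $c$ is central and $c[[B,B],B]=\{0\}$, then $c$ generates a central ideal.
\end{proof}

By Examples \ref{ex1} and \ref{ex2}, Theorem \ref{main} becomes false if either the twist or the ideal $E$ is omitted.

\section{Square-zero defects and Jordan derivations}\label{s5}

In this section, $F$ may be any commutative ring containing $1/6$. Algebras and bimodules are unital. This costs nothing, since a unity acting as the identity can always be adjoined. We write $a\cdot m=\frac12(am+ma)$.

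For a linear map $d$ from $R$ to a bimodule, put $h_d(a,b)=d(ab)-d(a)b-ad(b)$. If $d$ is a Jordan derivation, then $h=h_d$ satisfies
\begin{equation}\label{coc}
h(a,b)=-h(b,a),\qquad ah(b,c)-h(ab,c)+h(a,bc)-h(a,b)c=0.
\end{equation}
Let $\cM=\cM(R)$ be the bimodule generated by bilinear symbols $h(a,b)$ subject only to \eqref{coc}, and let $H$ be the linear span of these symbols. Our task is to compute $\cM$.

Let $\rho:R\to M_{1,1}(\cO(R))$ be as in \eqref{rho}, and put $t_a=\alpha_a-\delta_a$. For the map $\Delta$ from \eqref{shear}, a direct computation gives
\begin{equation}\label{model}
h_{\Delta\rho}(a,b)=-\xi_a\xi_b1+(t_a\xi_b-t_b\xi_a)E_{21}.
\end{equation}
This is skew-symmetric. So $\Delta\rho$ is a Jordan derivation, and $h\mapsto h_{\Delta\rho}$ defines a bimodule homomorphism $\kappa:\cM\to M_{1,1}(\cO(R))$. Grade $\cO(R)$ by giving $\xi_a$ weight $1$, $\eta_a$ weight $-1$, and $\alpha_a,\delta_a$ weight $0$. Let $\omega(m)$ be the mean of the two diagonal entries of $\kappa(m)$. It lies in the component $\cO(R)_2$ of weight $2$. We will show that $\omega$ is bijective by constructing operators on $\cM$ that imitate multiplication by $\alpha_a$ and $\delta_a$.

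The alternating sum of the three cyclic shifts of the second relation in \eqref{coc} reads $2h(ab,c)=a\circ h(b,c)+b\circ h(a,c)+[c,h(a,b)]$. That is,
\begin{equation}\label{hrule}
h(a\cdot b,c)=a\cdot h(b,c)+b\cdot h(a,c),\qquad h([a,b],c)=[c,h(a,b)].
\end{equation}
In particular, $h(1,c)=0$. As in \cite{B22}, we consider the cyclic sum
$$j(a,b,c)=h(ab,c)+h(bc,a)+h(ca,b)=\tfrac12\bigl([a,h(b,c)]+[b,h(c,a)]+[c,h(a,b)]\bigr).$$
It is alternating. It also commutes with every $x\in R$, as one sees by summing $h([[a,b],c],x)=[x,[c,h(a,b)]]$ cyclically in $a,b,c$.

\begin{lemma}\label{traces}
There are a linear map $\St:\cM\to H$ and bimodule endomorphisms $\bt_c$ of $\cM$, $c\in R$, such that
\begin{equation}\label{St}
\St(u\,h(a,b)\,v)=j(a,b,vu),\qquad \bt_ch(a,b)=j(a,b,c)-[c,h(a,b)].
\end{equation}
The $\bt_c$ commute with each other and with $\St$. Moreover, $\bt_{ab}=\bt_{ba}$, $\bt_cH\subseteq H$, and $\St(H)=\{0\}$.
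\end{lemma}

\begin{proof}
The definition of $j$ and the skew-symmetry of $h$ give
$$j(b,c,xa)-j(ab,c,x)+j(a,bc,x)-j(a,b,cx)=0.$$
So $(a,b)\mapsto j(a,b,\cdot)$ satisfies \eqref{coc} in the bimodule $\operatorname{Hom}_F(R,H)$, where $(ufv)(x)=f(vxu)$. The resulting bimodule homomorphism, followed by evaluation at $1$, is $\St$. Since $j(a,b,1)=0$, we have $\St(H)=\{0\}$.

The derivation $[c,\,\cdot\,]$ of $R$ induces an operator $\partial_c$ on $\cM$, acting on $u\,h(a,b)\,v$ by the Leibniz rule in $u,a,b,v$. Let $\ad_cm=[c,m]$. Then $\bt_c=\frac12(\partial_c-\ad_c)$ is a bimodule endomorphism. The second formula in \eqref{hrule} gives its value on $h(a,b)$, as well as $\bt_cH\subseteq H$. The same formula yields
$$\partial_{[x,y]}h(a,b)=[[b,a],h(x,y)]=h([a,b],[x,y])=[[x,y],h(a,b)],$$
so $\bt_{[x,y]}=0$. As $\bt_b$ commutes with $\ad_a$, we get $2[\bt_a,\bt_b]=[\partial_a,\bt_b]=\bt_{[a,b]}=0$. Finally, $\St$ commutes with $\partial_c$, and $\St\ad_c=0=\ad_c\St$.
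\end{proof}

\begin{lemma}\label{sops}
Put $\bs_am=a\cdot m-\frac14\bt_a\St(m)$. Then $\cM$ is the sum of the spaces $\bs_cH$, $c\in R$, and
\begin{equation}\label{ss}
\bs_a\bs_b=\bs_{a\cdot b}-\tfrac14\bt_a\bt_b.
\end{equation}
In particular, all the operators $\bs_a$ and $\bt_b$ commute.
\end{lemma}

\begin{proof}
By Lemma \ref{traces}, each $\bs_a$ commutes with each $\bt_b$. Write $\be(a,b)=\bs_a\bs_b-\bs_{a\cdot b}+\frac14\bt_a\bt_b$, and let $m\in H$. Since $(a\cdot b)\cdot m-a\cdot(b\cdot m)=\frac14[b,[a,m]]$ and $\St(m)=0$,
$$4\be(a,b)m=-[b,[a,m]]-\bt_a\St(bm)+\bt_a\bt_bm.$$
By \eqref{St}, $[a,m]=\St(am)-\bt_am$. As $\St(am)$ commutes with $b$,
$$[b,[a,m]]=-\bt_a[b,m]=-\bt_a\St(bm)+\bt_a\bt_bm.$$
So $\be(a,b)$ vanishes on $H$.

Let $\cM'=\sum_c\bs_cH=\sum_c c\cdot H$. This space contains $H$, and by what we just proved it is invariant under all $\bs_a$. Since $\bt_a\St(\cM)\subseteq H$, it is invariant under $m\mapsto a\cdot m$. It is also invariant under $m\mapsto[a,m]$, because $[a,H]\subseteq H$ and $[a,c\cdot m]=[a,c]\cdot m+c\cdot[a,m]$. Hence $\cM'$ is a sub-bimodule, and so $\cM'=\cM$.

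It remains to show that $y=\be(a,b)\bs_ch(u,v)$ is zero. By \eqref{hrule}, $\bs_ch(u,v)+\bs_uh(c,v)\in H$, so $y$ is alternating in $c,u,v$. On the other hand, using \eqref{ss} on $H$ we obtain
$$y=\bigl(G(a;b,c)-G(c;a,b)\bigr)h(u,v),\quad\mbox{where}\quad G(a;b,c)=\bs_{a\cdot(b\cdot c)}-\tfrac14\bt_a\bt_{b\cdot c}-\tfrac14\bt_b\bt_c\bs_a.$$
Since $G(a;b,c)$ is symmetric in $b,c$, the element $y$ is skew-symmetric in $a,c$, and its cyclic sum over $a,b,c$ is zero. In particular, $y$ is alternating in $a,c,u,v$.

Fix five elements of $R$. Arrange them as the arguments of $y$ with the $i$th one in the place of $b$, and let $y_i$ be the resulting value times the sign of the arrangement. This depends only on $i$. The cyclic relation says that $y_i+y_k+y_l=0$ for any three distinct indices. So all $y_i$ are equal and $3y_i=0$, whence $y=0$.
\end{proof}

\begin{theorem}\label{bimod}
For every algebra $R$ over a commutative ring containing $1/6$, the map $\omega:\cM(R)\to\cO(R)_2$ is bijective. In particular, $\kappa$ is injective.
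\end{theorem}

\begin{proof}
Define the commuting operators
$$\ba_a=\bs_a+\tfrac12\bt_a,\qquad\bd_a=\bs_a-\tfrac12\bt_a,\qquad\bmu(a,b)=\ba_{ab}-\ba_a\ba_b=\bd_a\bd_b-\bd_{ba}.$$
The last equality follows from \eqref{ss} and $\bt_{ab}=\bt_{ba}$.

We first identify these operators after applying $\omega$. The supertrace $\str$, the first diagonal entry minus the second, vanishes on commutators in $M_{1,1}(\cO(R))$. Put $\tau=t_a\xi_b\xi_c+t_b\xi_c\xi_a+t_c\xi_a\xi_b$. From \eqref{model} we compute
$$\str\bigl(\rho(c)\kappa h(a,b)\bigr)=-\tau,\qquad[\rho(c),\kappa h(a,b)]=-\tau1-t_c\kappa h(a,b),\qquad\kappa j(a,b,c)=-\tau1.$$
By \eqref{St}, $\kappa\St(m)=\str(\kappa m)1$ and $\kappa\bt_cm=t_c\kappa m$ for all $m\in\cM$. If $\kappa m$ has diagonal entries $m_1,m_2$, then
$$\omega(\bs_am)=\tfrac12(\alpha_am_1+\delta_am_2)-\tfrac14(\alpha_a-\delta_a)(m_1-m_2)=\tfrac12(\alpha_a+\delta_a)\omega(m).$$
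Thus $\omega$ turns $\ba_a$, $\bd_a$, $\bmu(a,b)$ into multiplication by $\alpha_a$, $\delta_a$, $\xi_a\eta_b$, respectively, and $\omega h(a,b)=-\xi_a\xi_b$.

Next we derive relations in $\cM$. By \eqref{St}, $\bt_ah(b,c)-\bt_bh(a,c)=[c,h(a,b)]$. So \eqref{hrule} becomes
\begin{equation}\label{r1}
h(ab,c)=\ba_ah(b,c)+\bd_bh(a,c).
\end{equation}
Expanding $h((ab)c,v)=h(a(bc),v)$ by this rule gives
\begin{equation}\label{r2}
\bmu(a,b)h(c,v)=-\bmu(c,b)h(a,v).
\end{equation}
We also have
\begin{equation}\label{r3}
\bmu(ab,c)=\ba_a\bmu(b,c)+\bd_b\bmu(a,c),\qquad\bmu(a,bc)=\ba_c\bmu(a,b)+\bd_b\bmu(a,c).
\end{equation}
Indeed, the first equality holds on $H$ by \eqref{r1} and \eqref{r2}, and hence on $\cM$ by Lemma \ref{sops}. The second follows from the first by expanding $\ba_{(ab)c}=\ba_{a(bc)}$.

Suppose that $R=F\langle X\rangle$, with $X$ totally ordered. By \eqref{r3} and induction on the length of monomials, the operators $\ba_x,\bd_x,\bmu(x,y)$ with $x,y\in X$ generate a unital algebra containing all $\ba_a$ and $\bd_a$. By Lemma \ref{sops} and \eqref{r1}, $\cM$ is therefore spanned by the elements
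$$f\,\bmu(x_1,y_1)\cdots\bmu(x_k,y_k)\,h(x_{k+1},x_{k+2}),\qquad k\ge0,\quad x_i,y_i\in X,$$
where $f$ is a monomial in the operators $\ba_x,\bd_x$. Such an element is alternating in the $x_i$ by \eqref{r2}. Since the operators $\bmu$ commute, it is then alternating in the $y_i$ as well. So we may require $x_1<\dots<x_{k+2}$ and $y_1<\dots<y_k$. Now $\cO(R)$ is the tensor product of the polynomial algebra in the $\alpha_x,\delta_x$ and the Grassmann algebra in the $\xi_x,\eta_x$. Up to signs, $\omega$ sends our spanning family bijectively onto the monomial basis of $\cO(R)_2$. This proves the theorem for free algebras.

In general, write $R=A/N$ with $A=F\langle X\rangle$. The maps $\cM(A)\to\cM(R)$ and $\cO(A)\to\cO(R)$ are surjective, and the kernel of the second is generated by the entries of the matrices $\rho(n)$, $n\in N$. It suffices to show that $m\in\cM(A)$ maps to zero in $\cM(R)$ whenever $\omega(m)=\rho(n)_{ik}\,o$, with $n\in N$ and $o\in\cO(A)$ homogeneous of the appropriate weight. Adjoin a new variable $z$ to $X$, and let $m'=\omega^{-1}(\rho(z)_{ik}\,o)$. The substitution $z\mapsto n$ sends $m'$ to $m$, while $z\mapsto0$ sends $m'$ to $0$. The two substitutions induce the same homomorphism to $R$, so the image of $m$ in $\cM(R)$ is zero.
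\end{proof}

\begin{theorem}\label{jder}
Let $R$ be an algebra over a commutative ring containing $1/6$, and let $M$ be an $R$-bimodule. A linear map $d:R\to M$ is a Jordan derivation if and only if there exist a bimodule $M'\supseteq M$, a derivation $d_0:R\to M'$, and a bimodule homomorphism $f:M_{1,1}(\cO(R))\to M'$ such that
$$d=d_0+f\Delta\rho.$$
\end{theorem}

\begin{proof}
Every map of this form is a Jordan derivation. Conversely, a Jordan derivation $d$ gives a bimodule homomorphism $f_0:\cM\to M$ with $f_0h=h_d$. Let $M'$ be the quotient of $M\oplus M_{1,1}(\cO(R))$ by the sub-bimodule of all $(f_0m,-\kappa m)$, $m\in\cM$. Since $\kappa$ is injective, $M$ embeds in $M'$. The natural map $f:M_{1,1}(\cO(R))\to M'$ satisfies $f\kappa=f_0$. Hence $h_{f\Delta\rho}=h_d$, which says that $d-f\Delta\rho$ is a derivation.
\end{proof}

\begin{corollary}
All Jordan derivations from $R$ into all bimodules are derivations if and only if $\rho(a)_{12}\,\rho(b)_{12}=0$ for all $a,b\in R$ and all unital homomorphisms $\rho:R\to M_{1,1}(S)$.
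\end{corollary}

\begin{proof}
The condition says that all $\xi_a\xi_b$ vanish. It implies $\cO(R)_2=\{0\}$, and hence $\cM=\{0\}$. Conversely, if $\Delta\rho$ is a derivation, the condition holds by \eqref{model}.
\end{proof}

We conclude by returning to Jordan homomorphisms. For those that are homomorphisms modulo an ideal of square zero, no hypercentral ideal is needed.

\begin{corollary}
Every Jordan homomorphism $\varphi:R\to R'$ with $V_\varphi^2=\{0\}$ is tame, and one can take $P=R$ in Definition \ref{dtame}.
\end{corollary}

\begin{proof}
Through $\varphi$, the ideal $V_\varphi$ is an $R$-bimodule, and $\{a,b\}$ satisfies \eqref{coc}. Let $f:\cM\to V_\varphi$ be the resulting bimodule homomorphism. Put $S=\cO(R)[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ even. Then $\theta=\rho+\varepsilon\Delta\rho$ is the twist with $p=s=1$, $q=0$, and $r=\varepsilon$. The map $\psi(a)=(a,\theta(a))$ satisfies
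$$\psi(ab)-\psi(a)\psi(b)=(0,\varepsilon\kappa h(a,b)).$$
So $\psi(R)$ generates the subalgebra $\psi(R)\oplus(0,\varepsilon\kappa\cM)$ of $R\times M_{1,1}(S)$. By Theorem \ref{bimod}, the map
$$\psi(a)+(0,\varepsilon\kappa m)\mapsto\varphi(a)+f(m)$$
is well defined. It is a homomorphism, since $f$ is a bimodule map with $fh(a,b)=\{a,b\}$ and $V_\varphi^2=\{0\}$. Composing it with the projection that omits the factor $R^{\op}$ gives $\chi$.
\end{proof}

\end{document}
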